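\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\scri}{\mathscr I}\newcommand{\pa}{\partial}\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}\newcommand{\fo}{\mathfrak o}\newcommand{\fa}{\mathfrak a}
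\newcommand{\CI}{\mathcal C^\infty}\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pfstep}[1]{$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Sharp decay of linear waves]{Sharp decay of linear waves on non-stationary asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal late time decay rate for Hintz's class of non-stationary wave type operators on asymptotically flat spacetimes, in all dimensions and in the presence of scaling critical terms. The behavior of the operator at null infinity determines an explicit threshold. Below it, the operator and its stationary model have the same tails, however slowly the one converges to the other. For generic conormal perturbations, no decay beyond the threshold holds. In even space dimensions and for inverse square potentials, nondegenerate stationary asymptotic profiles persist under perturbations which are smooth at null infinity.

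We also settle Hintz's conjecture that generic stationary operators are nondegenerate. It is true in space dimensions $n\geq2$ and false for $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

We determine how fast linear waves decay on asymptotically flat spacetimes of dimension $n+1\geq2$ which become stationary at late times. Our operators are the \emph{admissible wave type operators} $P=P_0+\tilde P$ of Hintz \cite{H}. Here $P_0$ is stationary, nontrapping, mode stable and free of zero energy resonances, and $\tilde P$ decays at an arbitrarily small polynomial rate. The main theorem of \cite{H} solves $Pu=f$ in polynomially weighted spaces, but its weights do not allow $u$ to decay faster in the interior of the light cone than along it. The true rate is posed as an open problem in \cite[Remark~5.37]{H}. In this paper, we
\begin{itemize}
\item extend the solvability theory up to the optimal decay rate, which solves this problem;
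\item show that all tails below an explicit threshold are those of $P_0$;
\item decide the conjecture of \cite[\S4.3]{H} that the decay rates for $P_0$ are generically sharp.
\end{itemize}

\subsection{An example; overview}

On Minkowski space $\R_t\times\R^n_x$, put $\tau=t-\langle x\rangle$. Let $r\geq1$ be a smooth function of $x$ which equals $|x|$ for $|x|\geq2$ and is less than $2$ elsewhere, and let $\omega=x/|x|$. In the coordinates $(\tau,x)$ on $\{\tau\geq1\}$, we use the vector fields and weights
\begin{equation}\label{EqRho}
 Z=\{\tau\pa_\tau,\ r\pa_{x^1},\ldots,r\pa_{x^n}\},\qquad
 \rho_\scri=\frac{\tau}{\tau+r},\quad\rho_+=\frac{\tau+r}{\tau r},\quad\rho_\cT=\frac r{\tau+r}.
\end{equation}
The weights vanish at null infinity $\scri^+$, at punctured timelike infinity $\iota^+$, and at the translation face $\cT^+$, respectively. \emph{Throughout the paper, $u=O(\varrho)$ means that $|Z^Ju|\leq C_J\varrho$ for all multi-indices $J$.} We fix $\chi\in\CIc([0,\frac12))$ with $\chi=1$ on $[0,\frac14]$.

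\begin{thm}[Sharp decay for a wave equation with potential]\label{ThmEx}
Let $n\geq3$, $\kappa=\frac{n-1}2$, $\ell>0$, and $\delta,\eta\in(0,1]$. Let $V_0(x)=O(r^{-2-\delta})$ be a complex potential for which $P_0=\Box+V_0$ is mode stable and has no zero energy resonance. Let $u_-(x)$ be the solution of $P_0u_-=0$ which tends to $1$ at infinity. Let
\[
 \tilde V=O\bigl(\rho_\scri^{1+\ell}\rho_+^{2+\eta}\rho_\cT^\eta\bigr),
\]
and let $u$ be the forward solution of $(P_0+\tilde V)u=f$, where $f$ is Schwartz and supported in $\tau\geq1$.
\begin{enumerate}
\item {\rm(Tails from null infinity.)} Suppose that $\ell<\kappa$, or that $n$ is odd and $\ell<\kappa+\delta$. Then
\[
 u=O(t^{-\kappa}\tau^{-\ell}).
\]
For every such $V_0$ and $\ell$, there exist $\tilde V$, vanishing for large $\tau$, and $f\in\CIc$ so that $\limsup_{t\to\infty}t^{\kappa+\ell}|u(t,x)|>0$ whenever $u_-(x)\neq0$.
\item {\rm(The critical case.)} If $n$ is even and $\ell=\kappa$, then $u=O(t^{-\kappa}\tau^{-\kappa}\log(1+\tau))$. For every $V_0$, the logarithm occurs for some $\tilde V$ and $f$.
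\item {\rm(Asymptotic profile.)} If $n$ is even and $\ell>\kappa$, then $u=O(t^{-\kappa}\tau^{-\kappa})$. Moreover, for a linear functional $\fa\not\equiv0$ and some $\eps>0$,
\[
 \bigl|u-\fa(f)\,u_-(x)\,(\tau(\tau+2r))^{-\kappa}\bigr|\lesssim t^{-\kappa}\tau^{-\kappa-\eps}.
\]
\item {\rm(Smooth terms at null infinity.)} If $V_0\in r^{-3}\CI(\overline{\R^n})$, then part {\rm(3)} remains true when finitely many terms $\chi(\tau/r)r^{-2-m}V_m(\tau,\omega)$, with $m\in\N_0$ and $V_m=O(\tau^{m-\eta})$, are added to $\tilde V$.
\end{enumerate}
\end{thm}

For $\ell=\eta=\delta$, the bound in \cite[Theorem~1.2(1)]{H} is $O(t^{-\kappa+\eps})$. Part (1) covers all of these cases. The rate $\eta$ at which the potential settles down does not affect the decay rates.

\subsection{Prior literature on wave decay}

For stationary problems in $3+1$ dimensions, Price's law was proved as an upper bound by Tataru \cite{T}, and with leading order terms by Angelopoulos--Aretakis--Gajic \cite{AAG} and Hintz \cite{HPrice}. Stationary tails for inverse square potentials and in even space dimensions were found by Gajic \cite{G}, in \cite{H}, and by Gautam \cite{Gau}. For non-stationary problems with $n=3$, Metcalfe--Tataru--Tohaneanu \cite{MTT} and Looi \cite{Looi} derive pointwise upper bounds from local energy decay. Van de Moortel \cite{VdM} proves upper bounds for small time-dependent scaling critical potentials on spherically symmetric backgrounds.

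Three recent works are closest to ours. Luk--Oh \cite{LO} compute the tails of linear and nonlinear waves on dynamical spacetimes, assuming weak a priori decay. They take $n$ odd, and their operators are asymptotic to the Minkowskian one, with expansions at $\scri^+$. For smooth expansions they prove $\tau^{-(n-1)}$ decay. They announce examples of slower decay in the absence of smoothness, and they record the expectation that the tail in even space dimensions persists under perturbations. Gajic--Kehrberger \cite{GK} compute tails on spacetimes settling down to a $(3+1)$-dimensional Schwarzschild black hole, and comment on extensions to other dimensions. Hintz \cite{H2} treats trapping and zero energy bound states on asymptotically Kerr spacetimes. His nonlinear applications use a range of weights beyond the decay rate of the radiation field.

Several of our tools come from these works. Gaining decay by writing a wave as a time derivative is the method of time integrals of \cite{AAG,G,GK}; the resulting hierarchy of elliptic equations also produces the low energy expansions of \cite{HPrice,H}. That non-smooth behavior at $\scri^+$ creates tails is explained in \cite{GK22,LO,H2}. Treating $\tilde Pu$ as a source for $P_0$ is suggested in \cite[Remark~5.37]{H} and is used in \cite{GK,H2}. Our new ingredients are a finite codimension argument, which transfers tails between $P_0$ and $P$ in both directions without computing them, a construction of matching lower bounds for every $P_0$, and the proof of genericity.

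\subsection{Stationary operators}

Three numbers are attached to $P_0$; see \S\ref{SsStat}. The number $\kappa$ is the decay rate of outgoing waves, and the \emph{indicial gap} $(\beta^-,\beta^+)$ is the interval of weights on which the zero energy operator is invertible. In Theorem~\ref{ThmEx}, the gap is $(0,n-2)$.

Write $\cA^{(a,b,c)}$ for the space of functions which are $O(\rho_\scri^a\rho_+^b\rho_\cT^c)$, and put $\cA^{(*,b,c)}=\bigcup_a\cA^{(a,b,c)}$. A \emph{$P$-wave} is the forward solution $u=P^{-1}f$ for a Schwartz forcing term $f$. We define the decay rates
\[
 \gamma(u)=\sup\bigl\{b\colon u\in\cA^{(*,b,b-\beta^-)}\bigr\},\qquad
 \gamma(P)=\inf\{\gamma(u)\colon u\text{ is a $P$-wave}\}.
\]
By \cite[Theorem~4.12]{H}, we have $\gamma(P_0)\geq1+\beta^+$. The inequality can be strict; for instance, $\gamma(P_0)=\infty$ when the sharp Huygens principle holds. If $P_0$ is \emph{nondegenerate} (Definition~\ref{DefNondeg}), then equality holds, and some $P_0$-wave $u_\star$ has nonzero asymptotic profiles at $\iota^+$ and $\cT^+$ \cite[Theorem~4.17]{H}. It is conjectured at the end of \cite[\S4.3]{H} that nondegeneracy holds on an open dense set.

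\begin{thm}[Genericity of sharp decay]\label{ThmGen}
If $n\geq2$, the nondegenerate operators contain an open dense subset of the spectrally admissible stationary wave type operators. If $n=1$, there is a nonempty open set of such operators none of which is nondegenerate.
\end{thm}

\subsection{Nonstationary operators}

Let $P$ be admissible, and let $\kappa_P\leq\kappa$ be its decay rate at $\scri^+$. Definition~\ref{DefThr} assigns a \emph{threshold} $\vt$ to $P$ in two cases.
\begin{itemize}
\item[(C)] If $\tilde P$ is conormal and vanishes at $\scri^+$ to order $\ell\geq0$ relative to $P_0$, then $\vt=\kappa_P+\ell$. Every admissible operator is of this type with $\ell=0$. If $\ell>0$, then $\kappa_P=\kappa$.
\item[(S)] If $P$ is smooth at $\scri^+$ up to order $\ell$, with a constant scalar decay rate there, then $\vt\geq\min(\kappa+\ell,1+\beta^+)$. For asymptotically Minkowskian operators with $n\geq4$ even, $\vt=\kappa+\ell$.
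\end{itemize}

\begin{thm}[Solvability up to the threshold]\label{ThmMap}
Let $P$ be admissible with threshold $\vt$. Suppose that
\[
 a'\leq a,\quad a'<\kappa_P,\qquad b<\min\bigl(a,\vt,\gamma(P_0)\bigr),\qquad b-c\in(\beta^-,\beta^+).
\]
Then $P^{-1}\colon\cA^{(a+1,b+2,c)}\to\cA^{(a',b,c)}$ is continuous. The same holds for the $L^2$-based spaces $\Hb^\infty$ with these weights.
\end{thm}

The conormal form of the main theorem of \cite{H} (Theorem~1.16 and Corollaries~5.35--5.36 there) is the case $a=a'<\kappa_P$, $b<1+\beta^+$, with an $\eps$-loss in the pointwise spaces.

\begin{thm}[Tails below the threshold are stationary]\label{ThmTail}
Let $P$ be admissible with threshold $\vt$.
\begin{enumerate}
\item {\rm(Comparison.)} For every $P$-wave $u$ with $\gamma(u)<\vt$, there is a $P_0$-wave $u_0$ with $\gamma(u-u_0)>\gamma(u)$. The same holds with $P$ and $P_0$ exchanged. In particular,
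\[
 \min(\gamma(P),\vt)=\min(\gamma(P_0),\vt).
\]
\item {\rm(Asymptotic profiles.)} Let $P_0$ be nondegenerate and $\vt>1+\beta^+$. There is a linear functional $\fa\not\equiv0$ so that for every Schwartz $f$, some $\eps>0$, and all $a'<\kappa_P$,
\[
 P^{-1}f-\fa(f)u_\star\in\cA^{(a',\ 1+\beta^++\eps,\ 1+\beta^+-\beta^-+\eps)}.
\]
In case {\rm(S)}, the condition $\vt>1+\beta^+$ holds as soon as $\kappa+\ell>1+\beta^+$.
\end{enumerate}
\end{thm}

In the next theorem, $I$ is a compact interval of late times with nonempty interior, and $\cV$ is the Fr\'echet space of matrix-valued potentials $V=O(r^{-1-\ell})$ supported in $\tau\in I$. The two additional hypotheses in part (2) are explained in \S\ref{SsStat}; they hold in Theorem~\ref{ThmEx}.

\begin{thm}[The optimal decay rate]\label{ThmSharp}
Let $P$ be of type {\rm(C)} with $\ell>0$, so that $\vt=\kappa+\ell$.
\begin{enumerate}
\item {\rm(Generic rate.)} For all $V$ in a residual subset of $\cV$,
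\[
 \gamma(P+V)=\min\bigl(\gamma(P_0),\ \kappa+\ell\bigr).
\]
\item {\rm(Bounds without loss.)} Suppose that $K=\kappa$, that $\lambda^-$ is simple, and that $\vt<\gamma(P_0)$. Then every $P$-wave lies in $\cA^{(\kappa,\vt,\vt-\beta^-)}$. Moreover, for some $V\in\cV$ and $f\in\CIc$, the wave $u=(P_0+V)^{-1}f$ satisfies $\limsup_{\tau\to\infty}\tau^{\vt-\beta^-}|u(\tau,x)|>0$ whenever $u_-(x)\neq0$.
\end{enumerate}
\end{thm}

We work with infinite regularity under $Z$, and do not extend the sharp count of derivatives in \cite{H} to the larger range of weights. We also do not describe the tails of a particular non-generic operator at or beyond its threshold. For odd $n$ and coefficients with expansions, that is done in \cite{LO}.

\subsection{Outline}

In \S\ref{SSetup} we state the results of \cite{H} which we use. In \S\ref{SStat} we solve $P_0u=f$ for strongly decaying $f$, and prove Theorem~\ref{ThmGen} for $n\geq2$. Theorems~\ref{ThmMap}--\ref{ThmSharp} are proved in \S\ref{SNon}. Theorem~\ref{ThmEx} and the counterexample for $n=1$ are in \S\ref{SEx}.

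\section{Geometric and analytic setup}\label{SSetup}

\subsection{Function spaces}

Let $X=\overline{\R^n}$ be the radial compactification, and $Y=\pa X=\mathbb S^{n-1}$. Vector bundles over $X$ are trivial, so our functions take values in $\C^N$. The coordinate $\tau$ is the time function $t_*$ of \cite{H} plus a constant. We choose the constant so that the forward domain $\Omega=\{\mathfrak t_*\geq0\}$ of \cite[\S5.4]{H} lies in $\{\tau\geq1\}$. Here $\mathfrak t_*-t_*$ is a decaying function of $x$. All waves and forcing terms are smooth on $\R\times\R^n$ and supported in $\Omega$; for $P_0$, we take $\Omega=\{\tau\geq1\}$.

We keep the notation \eqref{EqRho}. The weight $\varrho^{(a,b,c)}=\rho_\scri^a\rho_+^b\rho_\cT^c$ is homogeneous of degree $-b$ in $(\tau,r)$, and
\begin{equation}\label{EqWeight}
 \varrho^{(a,b,c)}\sim r^{-a}\tau^{a-b}\quad(\tau\lesssim r),\qquad
 \varrho^{(a,b,c)}\sim\tau^{-c}r^{c-b}\quad(r\lesssim\tau).
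\end{equation}
The space $\Hb^{\infty,(a,b,c)}$ is defined like $\cA^{(a,b,c)}$, with $L^2(\tau^{-1}r^{-n}\dd\tau\dd x)$ in place of $L^\infty$. We denote by $\cA_\mu^{(a,b,c)}$ the space of sums
\[
 \chi(\tau/r)\sum_{m\in\N_0,\ \mu+m<a}r^{-\mu-m}u_m(\tau,\omega)+u',\qquad u_m=O(\tau^{\mu+m-b}),\quad u'\in\cA^{(a,b,c)}.
\]
Functions of $x$ which are $O(r^{-\beta})$ form the space $\cA^\beta(X)$. All of these are Fr\'echet spaces. Appending $\Diffb^k$ to a space denotes polynomials of degree at most $k$ in $Z$ with coefficients in that space.

\subsection{The stationary model}\label{SsStat}

Let $P_0$ be a spectrally admissible stationary wave type operator \cite[Definitions~3.8 and 3.14]{H}. It has the form $P_0=P^{(0)}+P^{(1)}\pa_\tau+P^{(2)}\pa_\tau^2$, where for large $r$ and some $\delta\in(0,1]$,
\begin{equation}\label{EqP0}
\begin{gathered}
 P^{(0)}-r^{-2}L(-r\pa_r)\in\cA^{2+\delta}\Diffb^2(X),\\
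 P^{(1)}-2r^{-1}(r\pa_r+K)\in\cA^{1+\delta}\Diffb^1(X),\qquad P^{(2)}\in\cA^{1+\delta}(X).
\end{gathered}
\end{equation}
Here $L(\lambda)=-\lambda^2+\lambda A+B$, the matrices $A,K$ are smooth functions on $Y$, and $B$ is a second order operator on $Y$ with the scalar principal symbol of a Laplacian. In the notation of \cite{H}, $K=\frac{n-1}2+S|_{\pa X}$. We let $\kappa$ be the smallest real part of an eigenvalue of $K(\omega)$, $\omega\in Y$.

A \emph{root} is a $\lambda\in\C$ for which $L(\lambda)$ is not invertible on $\CI(Y)$. Each vertical strip contains finitely many roots. By \cite[Lemma~4.1]{H} and elliptic b-theory \cite{Mel}, the numbers $\beta^\pm$ are real parts of roots, and
\begin{equation}\label{EqZero}
 P^{(0)}\colon\cA^\beta(X)\to\cA^{\beta+2}(X)
\end{equation}
is invertible exactly when $\beta\in(\beta^-,\beta^+)$. It is Fredholm unless $\beta$ is the real part of a root. When $\beta$ increases past such a value, the index drops by the total multiplicity of the roots crossed.

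We say that \emph{$\lambda^\pm$ is simple} if there is only one root $\lambda^\pm$ with real part $\beta^\pm$, it is a simple pole of $L(\lambda)^{-1}$, and $\ker L(\lambda^\pm)=\C v^\pm$. If $\lambda^-$ is simple, then for $\beta$ slightly less than $\beta^-$ the map \eqref{EqZero} is surjective, and its kernel is spanned by a function $u_-=r^{-\lambda^-}v^-+O(r^{-\beta^--\eps})$. If $\lambda^+$ is simple, then for $\beta$ slightly greater than $\beta^+$ its range is the annihilator of a function $w^*\in\cA^{n-2-\beta^+}(X)$ in the kernel of the transpose of $P^{(0)}$. In this case we put
\[
 \fo(f)=\iint f\cdot w^*\dd\tau\dd x.
\]

Up to a factor $r^{2}$, the transition face normal operators of $P_0$ are
\[
 \cN_s=L(-r\pa_r)+2sr(r\pa_r+K)\quad\text{on }(0,\infty)_r\times Y,\qquad s\neq0,\quad\Re s\geq0.
\]
Let $\mathcal B$ be the space of functions which, with all derivatives along $r\pa_r$ and $\pa_\omega$, are bounded by $r^{-\beta}$ near $r=0$ for some $\beta<\beta^+$, and by some fixed power of $r$ near $r=\infty$. By \cite[Lemma~4.8(2)]{H},
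\begin{equation}\label{EqTf}
 \cN_s\colon\mathcal B\to\mathcal B\quad\text{is bijective},
\end{equation}
and the inverse satisfies weighted estimates locally uniformly in $s$. If $\lambda^+$ is simple, there is thus a unique solution $U_s\in r^{-\lambda^+}v^++\mathcal B$ of $\cN_sU_s=0$. It has an asymptotic expansion at $r=0$.

\begin{definition}[Nondegeneracy]\label{DefNondeg}
We call $P_0$ \emph{nondegenerate} if $\lambda^+$ and $\lambda^-$ are simple and one of the following holds for both $s=i$ and $s=-i$:
\begin{enumerate}
\item $\beta^+-\beta^-\notin\N$, and the coefficient $\cR(s)$ of $r^{-\lambda^-}v^-$ in $U_s$ is nonzero;
\item $\lambda^+-\lambda^-\in\N$, and the coefficient of $r^{-\lambda^-}(\log r)v^-$ in $U_s$ is nonzero.
\end{enumerate}
\end{definition}

These are the hypotheses of \cite[Theorem~4.17]{H}. Indeed, up to sign, the function $u'_\pm$ there is $U_{\mp i}$ minus its terms of order $r^{-\lambda^++j}$, $0\leq j<\lceil\beta^+-\beta^-\rceil$. For nondegenerate $P_0$, that theorem provides a $P_0$-wave
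\begin{equation}\label{EqStar}
 u_\star=P_0^{-1}f_\star\in\cA^{(*,1+\beta^+,1+\beta^+-\beta^-)},\qquad\gamma(u_\star)=1+\beta^+,
\end{equation}
such that $\tau^{1+\lambda^+-\lambda^-}r^{\lambda^-}u_\star$ has nonzero limits at both $\iota^+$ and $\cT^+$.

\subsection{Admissible wave type operators}

Let $P=P_0+\tilde P$ be admissible \cite[Definition~3.28]{H}; then $P_0$ is admissible as well. We put $\kappa_P=\frac{n-1}2+\underline p_1\leq\kappa$, with $\underline p_1$ as in \cite[Proposition~5.12]{H}. Forward solutions are unique, so $P^{-1}$ has closed graph between any two of our spaces. Our only global input for $P$ is the following result.

\begin{thm}[{Hintz \cite[Corollary~5.35]{H}}]\label{ThmH}
If $b<a<\kappa_P$, $b<1+\beta^+$, and $b-c\in(\beta^-,\beta^+)$, then $P^{-1}\colon\Hb^{\infty,(a+1,b+2,c)}\to\Hb^{\infty,(a,b,c)}$.
\end{thm}

\begin{lemma}[Dyadic summation]\label{LemmaDyadic}
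Let $\varrho,\varrho'$ be two of our weights. Suppose there are four pairs $(p,q)$, one in each open quadrant of $\R^2$, with the following property: for $f\in\CIc(\Omega)$, each seminorm of $P^{-1}f$ with weight $\tau^pr^q\varrho'$ is bounded by a seminorm of $f$ with weight $\tau^pr^q\varrho$, in either of the scales $\cA$, $\Hb^\infty$. Then $P^{-1}$ is continuous from weight $\varrho$ to weight $\varrho'$ in both scales.
\end{lemma}

\begin{proof}
Split $f$ into pieces $f_{T,R}$ supported in $\tau\sim T$, $r\sim R$, where $T,R\in2^{\N_0}$. On each such region the two scales of seminorms are equivalent, uniformly in $T,R$, by rescaling and Sobolev embedding. Choosing the best of the four pairs at each point gives, for some $\eps>0$,
\[
 |Z^JP^{-1}f_{T,R}|\lesssim e_{T,R}\,\varrho'\,\min\Bigl(\frac\tau T,\frac T\tau\Bigr)^\eps\min\Bigl(\frac rR,\frac Rr\Bigr)^\eps,
\]
where $e_{T,R}$ is a seminorm of $f_{T,R}$ with weight $\varrho$. Young's inequality on $\Z^2$ finishes the proof.
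\end{proof}

The conditions in Theorem~\ref{ThmH} are open. Hence it holds also in the scale $\cA$, without loss, and we use it in that form.

\begin{definition}[Threshold]\label{DefThr}
Let $P$ be admissible, and let $\eta\in(0,1]$.
\begin{itemize}
\item[(C)] If $\tilde P\in\cA^{(1+\ell,2+\eta,\eta)}\Diffb^2$ with $\ell\geq0$, we put $\vt=\kappa_P+\ell$.
\item[(S)] Suppose that $K=\kappa$ is a constant scalar, that the three operators in \eqref{EqP0} have coefficients in $r^{-3}\CI(X)$, $r^{-2}\CI(X)$, $r^{-2}\CI(X)$, respectively, and that $\tilde P\in\cA_2^{(1+\ell,2+\eta,\eta)}\Diffb^2$ with $\ell>0$. We then put
\[
 \vt=\min(\kappa+\ell,\ \kappa+m_0+1),\qquad m_0=\inf\{m\in\N_0\colon\kappa+m\text{ is a root}\}\leq\infty.
\]
\end{itemize}
\end{definition}

If $\ell>0$, then $\tilde P$ does not contribute to the leading part of $P$ at $\scri^+$, and so $\kappa_P=\kappa$.

\begin{lemma}[The threshold in the smooth case]\label{LemmaM0}
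In case {\rm(S)} we have $\kappa+m_0\geq\beta^+$. The inequality is strict if $P_0$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $m_0<\infty$ and $0\neq e_{m_0}\in\ker L(\kappa+m_0)$. Put $e_{m-1}=2smL(\kappa+m-1)^{-1}e_m$ for $1\leq m\leq m_0$. Then $U=\sum_{m=0}^{m_0}r^{-\kappa-m}e_m$ solves $\cN_sU=0$. If $\kappa+m_0<\beta^+$, this contradicts \eqref{EqTf}. If $\kappa+m_0=\beta^+$ and $\lambda^\pm$ are simple, then $U$ is a multiple of $U_s$. It contains no logarithm, and no term $r^{-\lambda^-}$ by the minimality of $m_0$. So $P_0$ is degenerate.
\end{proof}

\section{Analysis of stationary wave type operators}\label{SStat}

In \S\S\ref{SsDecay}--\ref{SsEnd}, $P_0$ is the stationary model of an admissible operator.

\subsection{Decay of forward solutions}\label{SsDecay}

We first show that the order at $\scri^+$ can be recovered from the equation. This allows us to ignore it while improving the other two orders.

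\begin{lemma}[Decay at null infinity]\label{LemmaScri}
Let $P$ be as in Definition~\ref{DefThr} with $\ell>0$; this includes $P=P_0$ with any $\ell$. Let $u\in\cA^{(*,b,c)}$.
\begin{enumerate}
\item If $Pu\in\cA^{(a+1,b+2,c)}$ with $a\neq b$, then $u\in\cA^{(a',b,c)}$ for all $a'\leq a$ with $a'<\kappa$.
\item If $K=\kappa\neq b$ and $Pu\in\cA^{(a+1,b+2,c)}$ with $a>\kappa$, then $u\in\cA^{(\kappa,b,c)}$.
\item In case {\rm(S)}, let $a\leq\kappa+\ell$, $a\notin\{b,\kappa\}$, and $b-\kappa\notin\Z$. If $Pu\in\cA_{\kappa+2}^{(a+1,b+2,c)}$, then $u\in\cA_\kappa^{(a,b,c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the region $r\geq2\tau$ matters. There, with $\nu=\min(\delta,\ell)$,
\begin{equation}\label{EqQ}
 P=2r^{-1}(r\pa_r+K)\pa_\tau+Q,\qquad Q\in\cA^{(1+\nu,2,0)}\Diffb^2,
\end{equation}
and $Q\in\cA_2^{(1+\ell,2,0)}\Diffb^2$ in case (S). Suppose that $u\in\cA_\kappa^{(a_0,b,c)}$; for $a_0\leq\kappa$ this just means $u\in\cA^{(a_0,b,c)}$. Let $a_0<a_1\leq\min(a,a_0+\nu)$ with $a_1\neq b,\kappa$. We require $a_1<\kappa$ in part (1) and $a_0<\kappa$ in part (2). We show that $u\in\cA_\kappa^{(a_1,b,c)}$. Finitely many such steps prove the lemma.

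By \eqref{EqQ} and \eqref{EqWeight},
\[
 (r\pa_r+K)\pa_\tau u=\sum_{\kappa+1+m<a_1}r^{-\kappa-1-m}g_m(\tau,\omega)+O(r^{-a_1}\tau^{a_1-b-1}),\qquad g_m=O(\tau^{\kappa+m-b}).
\]
The sum is empty in parts (1) and (2). At $r=2\tau$ we have $\pa_\tau u=O(\tau^{-b-1})$. If $a_1<\kappa$, we integrate from there, using that $z^{-K}$ and its angular derivatives are bounded by $C_\eps z^{-\kappa+\eps}$ for $z\geq1$. If $a_1>\kappa$, then $K=\kappa$; we integrate from $r=\infty$ and determine the coefficient of $r^{-\kappa}$ at $r=2\tau$. In both cases,
\[
 \pa_\tau u=\sum_{\kappa+m<a_1}r^{-\kappa-m}h_m(\tau,\omega)+h,\qquad h_m=O(\tau^{\kappa+m-b-1}),\quad h=O(r^{-a_1}\tau^{a_1-b-1}).
\]

Integrate $h_m$ from $\tau=1$ if $\kappa+m>b$, and from $\tau=\infty$ if $\kappa+m<b$. Integrate $h$ from $\tau=1$ if $a_1>b$, and from $\tau=r/2$ if $a_1<b$. This gives a function $u'$ of class $\cA_\kappa^{(a_1,b,c)}$ such that $u-u'$ is independent of $\tau$. Evaluation at $\tau=r/2$ shows that $u-u'=O(r^{-b})$. If $a_1<b$, this is an acceptable remainder. If $a_1>b$, evaluation at $\tau=1$ shows that $u-u'$ is a sum of terms $r^{-\kappa-m}e_m(\omega)$ with $\kappa+m<b$. Being $O(r^{-b})$, it vanishes.
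\end{proof}

For $f\in\cA^{(*,b+2,c)}$ with $c\notin\Z$, and for $j\in\N_0$, define the \emph{moments}
\[
 M_jf(x)=\int_1^\infty\tau^jf(\tau,x)\dd\tau\quad(j<c-1),\qquad
 M_jf(x)=\int_1^{r}\tau^jf(\tau,x)\dd\tau\quad(j>c-1).
\]

\begin{lemma}[Forcing with small moments]\label{LemmaInt}
Let $b-c\in(\beta^-,\beta^+)$, $c\notin\Z$, and $f\in\cA^{(*,b+2,c)}$. Suppose that $M_jf=0$ for $j<c-1$, and $M_jf\in\cA^{b+1-j}(X)$ for $j>c-1$. Then $P_0^{-1}f\in\cA^{(*,b,c)}$.
\end{lemma}

\begin{proof}
Choose $a<\kappa$ with $a-b\notin\Z$ and $f\in\cA^{(a+1,b+2,c)}$. Put $F_j=\int_1^\tau s^jf(s,x)\dd s$. We claim that $F_j\in\cA^{(a+1,b+1-j,c-1-j)}$.

In $\tau\geq r$, we have $\pa_\tau F_j=O(\tau^{j-c}r^{c-b-2})$. Integrate from $\tau=\infty$ if $j<c-1$, and from $\tau=r$ if $j>c-1$. By the hypothesis on $M_jf$, we get $F_j=O(\tau^{j+1-c}r^{c-b-2})$. In particular, $F_j=O(r^{j-b-1})$ at $\tau=r$. In $\tau\leq r$, we have $\pa_\tau F_j=O(r^{-a-1}\tau^{a-b+j-1})$. Integrate from $\tau=1$ if $a-b+j>0$, and from $\tau=r$ otherwise. This gives $F_j=O(r^{-a-1}\tau^{a-b+j})$, which proves the claim.

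For every $k\in\N$, the binomial theorem now gives
\[
 F:=\int_1^\tau\frac{(\tau-s)^{k-1}}{(k-1)!}f(s,x)\dd s\in\cA^{(a+1,b-k+2,c-k)}.
\]
For large $k$, Theorem~\ref{ThmH} yields $P_0^{-1}F\in\cA^{(a,b-k,c-k)}$. Since $P_0$ is stationary, $P_0^{-1}f=\pa_\tau^kP_0^{-1}F\in\cA^{(a,b,c)}$.
\end{proof}

We call a pair $(b,c)$ \emph{regular} if $b-c\in(\beta^-,\beta^+)$ and none of the numbers $c$, $b-\kappa$, $b-\Re\lambda$, with $\lambda$ a root, is an integer.

\begin{prop}[Decay up to finitely many obstructions]\label{PropStat}
Let $(b,c)$ be regular. Let $\cY$ be one of the spaces
\begin{enumerate}
\item $\cA^{(a+1,b+2,c)}$ with $a>b$;
\item $\cA^{(b+1,b'+2,c)}$ with $b'>b$;
\item $\cA_{\kappa+2}^{(a+1,b+2,c)}$ with $a>b$, where $P_0$ is as in case {\rm(S)} and $b<\kappa+m_0+1$.
\end{enumerate}
Then $P_0^{-1}$ maps a closed subspace $\cY_0\subset\cY$ of finite codimension into $\cA^{(*,b,c)}$. If $b<1+\beta^+$, then $\cY_0=\cY$. If $\lambda^+$ is simple and $b$ is slightly greater than $1+\beta^+$, then $\cY_0=\ker\fo$ in cases {\rm(1)} and {\rm(2)}.
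\end{prop}

\begin{proof}
\pfstep{The moments of $f$.} Put $\cM^\beta=\cA^\beta(X)$ in cases (1) and (2), and $\cM^\beta=r^{-\kappa}\CI(X)+\cA^\beta(X)$ in case (3). Then $M_j\colon\cY\to r^{-2}\cM^{b-1-j}$ is continuous. In cases (1) and (2), this follows by integrating \eqref{EqWeight}. In case (3), a term $\chi(\tau/r)r^{-\kappa-2-m}f_m$ has $j$-th moment $O(r^{j-b-1})$ if $\kappa+m-b+j>-1$. Otherwise its moment is $r^{-\kappa-2-m}\int_1^\infty\tau^jf_m\dd\tau+O(r^{j-b-1})$.

We also note the mapping properties
\begin{equation}\label{EqMMap}
 P^{(0)}\colon\cM^\beta\to r^{-2}\cM^\beta,\qquad P^{(1)},P^{(2)}\colon\cM^{\beta+1}\to r^{-2}\cM^\beta.
\end{equation}
In case (3), these use $(r\pa_r+\kappa)r^{-\kappa}=0$.

\pfstep{Removing the moments.} Fix an integer $j_1>\max(0,c,b-\kappa)$. Choose $\phi_0,\ldots,\phi_{j_1}\in\CIc((1,2))$ with $\int\tau^k\phi_j\dd\tau=\delta_{jk}$ for $j,k\leq j_1$. We look for
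\[
 w=\sum_{j=0}^{j_1}\phi_j(\tau)w_j(x),\qquad w_j\in\cM^{b-1-j},
\]
such that Lemma~\ref{LemmaInt} applies to $f-P_0w$. This suffices, since $w\in\cA^{(*,b,c)}$. For $j>j_1$, the moments of $f$ and $P_0w$ lie in $r^{-2}\cM^{b-1-j}=\cA^{b+1-j}(X)$ by \eqref{EqMMap}. For $j\leq j_1$, integration by parts shows that we need
\begin{equation}\label{EqHier}
 P^{(0)}w_j=M_jf+jP^{(1)}w_{j-1}-j(j-1)P^{(2)}w_{j-2}.
\end{equation}
This must hold exactly if $j<c-1$, and modulo $\cA^{b+1-j}(X)$ if $j>c-1$.

We solve \eqref{EqHier} successively. Its right hand side lies in $r^{-2}\cM^{b-1-j}$. In case (3), we first solve away its Taylor terms $r^{-\kappa-2-m}$ with $\kappa+m<b-1-j$. This is possible since $m<m_0$, so that $L(\kappa+m)$ is invertible. In all cases, an error in $\cA^{b+1-j}(X)$ remains. If $j>c-1$, we are done. If $j<c-1$, we use \eqref{EqZero} with $\beta=b-1-j>b-c>\beta^-$. This map is injective and Fredholm. So the error can be removed, continuously in $f$, subject to finitely many continuous linear conditions. There are no conditions if $b-1-j<\beta^+$. In the situation of the last assertion, the only condition arises for $j=0$, and it is $\fo(f)=0$.
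\end{proof}

If $P_0$ is nondegenerate, then $\fo(f_\star)\neq0$ by \eqref{EqStar} and Proposition~\ref{PropStat}. We normalize $w^*$ so that $\fo(f_\star)=1$.

\subsection{Estimates without loss}\label{SsEnd}

\begin{lemma}[Behavior at the translation face]\label{LemmaT}
Let $\lambda^-$ be simple. Suppose that $u\in\cA^{(*,b,c)}$ and $P_0u\in\cA^{(*,b+2,c')}$, where $\min(c+1,c')>b-\beta^-$. Then in $r\leq\tau$, and for some $\eps>0$,
\[
 u=C(\tau)u_-(x)+O\bigl(\tau^{-b}(\tau/r)^{\beta^--\eps}\bigr),\qquad C=O(\tau^{\beta^--b}).
\]
The bounds are uniform when $u$ and $P_0u$ vary in bounded sets.
\end{lemma}

\begin{proof}
Put $u'=\chi(\frac r{4\tau})u$. From $P^{(0)}u=P_0u-P^{(1)}\pa_\tau u-P^{(2)}\pa_\tau^2u$, we get
\[
 F:=P^{(0)}u'=O\bigl(\tau^{-b+\beta^--\eps}\,r^{-(\beta^--\eps)-2}\bigr)
\]
for small $\eps>0$. Let $G$ be a continuous right inverse of \eqref{EqZero} for $\beta=\beta^--\eps$, applied for each fixed $\tau$. Then $u'=GF+C(\tau)u_-$, and $GF$ is a remainder of the stated size. On the sphere $r=2\tau$, we have $u'=0$ and $GF=O(\tau^{-b})$. Taking the $L^2(Y)$ inner product with $v^-$ there gives the bound on $C$.
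\end{proof}

Fix $\eta>0$, and put
\[
 \cY_b=\cA^{(b+1,\,b+2+\eta,\,b-\beta^-+\eta)},\qquad\cX_b=\cA^{(\kappa,\,b,\,b-\beta^-)}.
\]
We write $g=\sum_{T\in2^\N}g^T$ for a smooth dyadic decomposition with $\tau+r\sim T$ on $\supp g^T$.

\begin{prop}[Endpoint estimates]\label{PropEnd}
Suppose that $K=\kappa<b$ and that $\lambda^-$ is simple.
\begin{enumerate}
\item If $b<\gamma(P_0)$, then $P_0^{-1}\colon\cY_b\to\cX_b$ is continuous.
\item If $P_0$ is nondegenerate, $b=1+\beta^+$, and $g\in\cY_b$, then the numbers $\fo(g^T)$ are bounded, and
\[
 \Bigl|Z^JP_0^{-1}g-\sum_{T\leq\tau}\fo(g^T)\,Z^Ju_\star\Bigr|\lesssim\varrho^{(\kappa,b,b-\beta^-)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $b'>\kappa$ lie outside a countable set. Apply Proposition~\ref{PropStat}(2), with $b'$ in place of $b$ and with $c$ slightly less than $b'-\beta^-$. Then apply Lemmas~\ref{LemmaT} and \ref{LemmaScri}(2). This shows that $\{g\in\cY_{b'}\colon P_0^{-1}g\in\cX_{b'}\}$ contains a closed subspace of finite codimension. This set is therefore closed, and $P_0^{-1}$ is continuous on it by the closed graph theorem. If $b'<\gamma(P_0)$, it contains $\CIc$ by Lemma~\ref{LemmaScri}(2). If $P_0$ is nondegenerate and $b'$ is slightly greater than $1+\beta^+$, it contains $\ker\fo$.

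Take $b'=b\pm\eps$. For $g\in\cY_b$, the seminorms of $g^T$ in $\cY_{b\pm\eps}$ are $\lesssim T^{\pm\eps}$, and $\cX_{b\pm\eps}=\tau^{\mp\eps}\cX_b$. In part (1), we thus have
\[
 |Z^JP_0^{-1}g^T|\lesssim\min(T/\tau,\tau/T)^\eps\,\varrho^{(\kappa,b,b-\beta^-)},
\]
which can be summed over $T$. In part (2), $|\fo(g^T)|\lesssim1$ follows from \eqref{EqWeight} and $w^*\in\cA^{n-2-\beta^+}(X)$. We use $b'=b-\eps$ for $T>\tau$. For $T\leq\tau$, we use $b'=b+\eps$ for the forcing term $g^T-\fo(g^T)f_\star\in\ker\fo$.
\end{proof}

\subsection{Genericity of sharp decay}\label{SsGen}

In this section, $P_0$ is only assumed to be spectrally admissible. We shall prove that $\cR(s)$ has a nonzero Taylor series as a function of $K$. For this purpose, we pass to the fully elliptic operator
\[
 \cL=e^{-r}\cN_1e^r=L(-r\pa_r)+r(2K-1-A)+r^2.
\]
Let $\cS^\beta$ be the space of functions on $(0,\infty)\times Y$ all of whose derivatives along $r\pa_r$ and $\pa_\omega$ lie in $r^{-\beta}(1+r)^{-M}L^2(r^{-1}\dd r\dd\omega)$ for every $M$.

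\begin{lemma}[The elliptic model]\label{LemmaL}
For $\beta\in(\beta^-,\beta^+)$, the operator $\cL$ is invertible on $\cS^\beta$. Its inverse is continuous in $(L,K)$ and holomorphic in $K$. If $\lambda^-$ is simple and $\eps>0$ is small, then
\begin{equation}\label{EqLambda}
 \cL^{-1}F\in\Lambda(F)\,e^{-r}r^{-\lambda^-}v^-+\cS^{\beta^--\eps}\qquad\text{for }F\in\cS^{\beta^--\eps},
\end{equation}
continuously in $(F,L,K)$. The functional $\Lambda$ does not vanish identically on $\CIc((0,\infty)\times Y)$.
\end{lemma}

\begin{proof}
The operator $(1+r)^{-2}\cL$ is an elliptic b-operator near $r=0$, and a fully elliptic scattering operator near $r=\infty$. So it is Fredholm on the associated weighted Sobolev spaces unless $\beta$ is the real part of a root \cite{Mel,Mel2}. Its kernel and cokernel do not depend on the regularity or on the weight at infinity. For $\beta\in(\beta^-,\beta^+)$, its range contains $\CIc$ by \eqref{EqTf}, so it is surjective.

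It remains to compute the index. When $\beta$ increases past the real part of a root, the index of $\cL$ rises by the amount by which that of \eqref{EqZero} drops \cite[Chapter~6]{Mel}. The sum of the two indices is thus independent of $\beta$. It is therefore unchanged under continuous deformations of $K$ and of the lower order terms of $P^{(0)}$. Deform $P^{(0)}$ to the Laplacian of the Riemannian metric given by its principal symbol, and $K$ to $\frac{n-1}2$. Then $r^{-2}\cL$ becomes $\Delta+1$ on the cone over $Y$. Both operators are now symmetric, so the sum changes sign under $\beta\mapsto n-2-\beta$. Hence the sum is zero, and $\cL$ has index zero for $\beta\in(\beta^-,\beta^+)$. This proves invertibility. The dependence on parameters follows from a Neumann series.

The expansion \eqref{EqLambda} follows by localizing near $r=0$, taking the Mellin transform, and shifting the contour past $\lambda^-$. Finally, $F=\cL(\chi(r)r^{-\lambda^-}v^-)$ lies in $\cS^{\beta^--\eps}$ and has $\Lambda(F)=1$. Since $\CIc$ is dense in this space, the last claim follows.
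\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGen} for $n\geq2$]
As observed in \cite[\S4.3]{H}, spectral admissibility is an open condition. The gap of a nearby operator still contains any fixed $\beta\in(\beta^-,\beta^+)$. Small changes of $A$, of $K$, and of the zeroth order part of $B$ are realized by small changes of the lower order terms of $P_0$. Since $Y$ is connected, unique continuation \cite{Ar} applies to $L(\lambda)$, $\cL$, and their adjoints: a nonzero solution does not vanish on any open set.

\pfstep{Step 1. Simple roots.} We show that the condition
\begin{equation}\label{EqSimple}
 \lambda^+\text{ and }\lambda^-\text{ are simple},\qquad\beta^+-\beta^-\notin\N,
\end{equation}
is open and dense. Openness follows from the stability of the total multiplicity of the roots in a disc \cite{GS}. For density, we use the transversality method of Uhlenbeck \cite{U}.

Consider the finitely many roots $\lambda$ with real part $\beta^\pm$. For nonzero $v\in\ker L(\lambda)$ and $v^*\in\ker L(\lambda)^*$, the matrix $W=v^*\bar v^T$ satisfies
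\begin{equation}\label{EqW}
 \langle Wv,v^*\rangle=\int_Y|v|^2|v^*|^2>0.
\end{equation}
Let $W_1,\ldots,W_d$ span these matrices, and put $L_z=L+\sum z_jW_j$. By \eqref{EqW} and compactness, the map $(z,\lambda,v)\mapsto L_z(\lambda)v\in L^2(Y)$, where $0\neq v\in H^2(Y)$, is a submersion at those of its zeros with $z$ small and $\lambda$ near one of these roots. The zeros form a finite-dimensional manifold. By Sard's theorem, almost every $z$ is a regular value of its projection to $\C^d$. For such $z$, we have $\operatorname{ran}L_z(\lambda)+\C\,\pa_\lambda L_z(\lambda)v=L^2(Y)$ at every zero. Since $L_z(\lambda)$ has index zero, these roots have one-dimensional kernels and are simple poles.

Let $\lambda_1\neq\lambda_2$ be two of the resulting roots, and let $W$ be as in \eqref{EqW} for $\lambda_2$. Adding $z(\lambda-\lambda_1)W$ to $L(\lambda)$ fixes $\lambda_1$, and moves $\lambda_2$ with nonzero derivative in $z\in\C$. Treating one pair at a time, we arrange that no two real parts differ by an integer. This gives \eqref{EqSimple}.

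\pfstep{Step 2. Reduction to $\cL$.} Assume \eqref{EqSimple}. By \eqref{EqTf} and the identity
\[
 \cN_s^{-1}-\cN_{s'}^{-1}=2(s'-s)\cN_s^{-1}r(r\pa_r+K)\cN_{s'}^{-1},
\]
both $U_s$ and $\cR(s)$ are continuous in $s$, and holomorphic for $\Re s>0$. For $s>0$, we have $U_s(r)=s^{\lambda^+}U_1(sr)$. Hence $\cR(s)=\cR(1)s^{\lambda^+-\lambda^-}$ for all $s$, and nondegeneracy is equivalent to $\cR(1)\neq0$.

Put $k=\lceil\beta^+-\beta^-\rceil$. Fix a small $\eps>0$ with $\beta^+-k<\beta^--\eps$, and let
\[
 \cF=\bigoplus_{j=1}^{k-1}e^{-r}r^{-\lambda^++j}\CI(Y)\ \oplus\ \cS^{\beta^--\eps}.
\]
This space is preserved by $r\pa_r$, by multiplication by $r$, and by differential operators on $Y$. Since $L(\lambda^+-j)$ is invertible for $1\leq j<k$, the statement \eqref{EqLambda} remains true with $\cF$ in place of $\cS^{\beta^--\eps}$. Thus $\Lambda\colon\cF\to\C$ and $r\cL^{-1}\colon\cF\to\cF$ are continuous. The function $\Psi=e^{-r}U_1$ satisfies $\cL\Psi=0$ and $r\Psi\in\cF$, and
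\[
 \cR(1)=-\Lambda\bigl(\cL(e^{-r}r^{-\lambda^+}v^+)\bigr).
\]
By Lemma~\ref{LemmaL}, this depends continuously on $(L,K)$. So $\cR(1)\neq0$ is an open condition.

\pfstep{Step 3. Oscillatory perturbations.} Replace $K$ by $K-\frac12W$, where $W\in\CI(Y;\C^{N\times N})$. This does not change $\lambda^\pm$ or $v^\pm$, and it replaces $\cL$ by $\cL-rW$. The new solution satisfies $\Psi_W=\Psi+\cL^{-1}(rW\Psi_W)$. The term of degree $d\geq1$ in the Taylor series of $\cR(1)$ in $W$ is therefore
\[
 \Lambda\bigl(W(r\cL^{-1}W)^{d-1}r\Psi\bigr).
\]
Suppose, for a contradiction, that $\cR(1)=0$ for all small $W$. By polarization,
\begin{equation}\label{EqPolar}
 \sum_\pi\Lambda\bigl(W_{\pi(d)}\,r\cL^{-1}W_{\pi(d-1)}\cdots r\cL^{-1}W_{\pi(1)}\,r\Psi\bigr)=0
\end{equation}
for all $W_1,\ldots,W_d$, where the sum is over all permutations.

As $\dim Y\geq1$, there are a real $\varphi\in\CI(Y)$ and a scalar cutoff $\zeta_0$ such that $\mathrm d\varphi\neq0$ on $\supp\zeta_0$, and $\zeta_0=1$ on a nonempty open set $Y_0$. For $p\neq0$ and $h>0$,
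\[
 e^{-ip\varphi/h}\cL e^{ip\varphi/h}=h^{-2}p^2|\mathrm d\varphi|^2+h^{-1}\cL'+\cL,
\]
where $\cL'$ is a differential operator on $Y$. Let $F\in\cF$ have angular support in $\supp\zeta_0$. We solve $\cL u=e^{ip\varphi/h}F$ order by order in $h$, and apply $r\cL^{-1}$ to the error. This gives an asymptotic expansion in $\cF$,
\begin{equation}\label{EqWKB}
 r\cL^{-1}(e^{ip\varphi/h}F)\sim h^2e^{ip\varphi/h}\sum_{j\geq0}h^jF_j,\qquad F_0=\frac{rF}{p^2|\mathrm d\varphi|^2},
\end{equation}
where each $F_j\in\cF$ has angular support in $\supp\zeta_0$.

Let $d\geq2$ and $\zeta\in\CIc(Y_0;\C^{N\times N})$. In \eqref{EqPolar}, take
\[
 W_1=\cdots=W_{d-1}=e^{i\varphi/h}\zeta_0,\qquad W_d=e^{-i(d-1)\varphi/h}|\mathrm d\varphi|^{2d-2}\zeta.
\]
The frequencies $1,\ldots,1,-(d-1)$ add up to zero, while no proper nonempty subcollection does. So \eqref{EqWKB} applies to each of the $d-1$ inverses, and the final product does not oscillate. Each permutation thus contributes a positive multiple of $h^{2d-2}\Lambda(r^d\zeta\Psi)$, up to an error of size $h^{2d-1}$. Letting $h\to0$ gives
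\[
 \Lambda(r^d\zeta\Psi)=0\qquad\text{for all }d\geq2.
\]

\pfstep{Step 4. Conclusion.} Since $\Psi=e^{-r}U_1$ and $U_1$ grows at most polynomially, the function $z\mapsto\Lambda(e^{zr}r^{k+1}\zeta\Psi)$ is holomorphic in $\Re z<1$. All its derivatives vanish at $z=0$, so it vanishes on $i\R$. By Fourier inversion, $\Lambda(\phi(r)\zeta\Psi)=0$ for all $\phi\in\CIc((0,\infty))$.

By Lemma~\ref{LemmaL}, the restriction of $\Lambda$ to $\CIc$ is a nonzero distribution $\Psi^*$. It annihilates $\cL(\CIc)$, so it is a smooth solution of the transposed equation. As $\phi$ and $\zeta$ are arbitrary, $\Psi\otimes\Psi^*=0$ on $(0,\infty)\times Y_0$. One of the two factors then vanishes on an open set, which contradicts unique continuation. Hence $\cR(1)\neq0$ is also a dense condition.
\end{proof}

\section{Analysis of admissible wave type operators}\label{SNon}

\subsection{Mapping properties; comparison with the stationary model}

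Let $P$ have threshold $\vt$. For $a<\vt$, we define
\begin{align*}
 \cX^{a,b,c}&=\cA^{(a-\ell,b,c)},&\cY^{a,b,c}&=\cA^{(a+1,b+2,c)}&&\text{in case (C)},\\
 \cX^{a,b,c}&=\cA_\kappa^{(a,b,c)},&\cY^{a,b,c}&=\cA_{\kappa+2}^{(a+1,b+2,c)}&&\text{in case (S)}.
\end{align*}
These spaces have two properties. First, by Definition~\ref{DefThr},
\begin{equation}\label{EqGain}
 \tilde P\colon\cX^{a,b,c}\to\cY^{a,b+\eta,c+\eta}.
\end{equation}
Second, if $b<a$ and $a-\kappa,\,b-\kappa\notin\Z$, then Lemma~\ref{LemmaScri} for $P_0$ gives
\begin{equation}\label{EqRec}
 u\in\cA^{(*,b,c)},\quad P_0u\in\cY^{a,b,c}\quad\Longrightarrow\quad u\in\cX^{a,b,c}.
\end{equation}
We call a triple $(a,b,c)$ \emph{regular} if $(b,c)$ is regular, $b<a<\vt$, and $a-\kappa\notin\Z$.

\begin{prop}[Finite codimension]\label{PropCodim}
If $(a,b,c)$ is regular, then
\[
 \cG=\{f\in\cY^{a,b,c}\colon P^{-1}f\in\cX^{a,b,c}\}
\]
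is closed and of finite codimension in $\cY^{a,b,c}$.
\end{prop}

\begin{proof}
Choose $\eta'\in(0,\eta]$ so that $(a,b-k\eta',c-k\eta')$ is regular for all $k\in\N_0$. Denote the spaces with these weights by $\cX(k)$ and $\cY(k)$, and let $\cG(k)=\{f\in\cY(0)\colon P^{-1}f\in\cX(k)\}$. For large $k$, we have $\cG(k)=\cY(0)$ by Theorem~\ref{ThmH}, followed by Lemma~\ref{LemmaScri}(3) in case (S).

Suppose that $\cG(k+1)$ is closed and of finite codimension. By the closed graph theorem and \eqref{EqGain}, the map
\[
 \cG(k+1)\ni f\mapsto P_0P^{-1}f=f-\tilde PP^{-1}f\in\cY(k)
\]
is continuous. The preimage of the subspace $\cY_0\subset\cY(k)$ from Proposition~\ref{PropStat} is closed and of finite codimension. By \eqref{EqRec}, it is contained in $\cG(k)$. So $\cG(k)$ is closed and of finite codimension too. Downward induction on $k$ completes the proof.
\end{proof}

We next show that the obstructions can be removed with compactly supported forcing. In case (S) this requires an argument, because $\CIc$ is not dense.

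\begin{lemma}[Removing the obstructions]\label{LemmaDense}
Let $(a,b,c)$ be regular, and let $g\in\cY^{a_1,b_1,c_1}$ with $a_1>a$, $b_1>b$, $c_1>c$. Then there is $f\in\CIc(\Omega)$ with $P^{-1}(g-f)\in\cX^{a,b,c}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{PropCodim}, $\cG+\CIc(\Omega)$ is closed in $\cY^{a,b,c}$. So it suffices to show that $\Theta(g)=0$ for each continuous functional $\Theta$ which annihilates this subspace. In case (C) this holds since $\chi(\frac{\tau+r}R)g\to g$ as $R\to\infty$.

In case (S), let $(\tau_0,\infty)\times Y$ be the interior of the part of $\scri^+$ adjacent to $\Omega$. Define distributions $\Theta_m$ on it by
\[
 \Theta_m(h)=\Theta\bigl((1-\chi(r/R))\,r^{-\kappa-2-m}h\bigr),
\]
where $R$ is large. The right hand side does not depend on $R$. A function with bounded support in $\tau$ and order greater than $a+1$ at $\scri^+$ is a limit of elements of $\CIc(\Omega)$. In particular, $\Theta_m=0$ if $\kappa+1+m>a$. Now $g$ can be approximated by cutting it off at late times and translating it slightly to the future. It therefore suffices to show that all $\Theta_m$ vanish.

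Suppose not, and let $m_1$ be the largest index with $\Theta_{m_1}\neq0$. Then $\kappa+1+m_1<a<\vt$, so $m_1<m_0$. Consider the expansion of $P(r^{-\kappa-m}h)$ at $\scri^+$. The coefficient of $r^{-\kappa-2-m'}$ is $-2m\pa_\tau h$ for $m'=m-1$. For $m\leq m'\leq m_1$, it is $P_{m'm}h$, where
\[
 P_{m'm}=\delta_{m'm}L(\kappa+m)+O(\tau^{m'-m-\eta})
\]
as a differential operator in $\tau\pa_\tau$ and $\pa_\omega$. Since $P((1-\chi(r/R))r^{-\kappa-m}h)\in\cG$, we obtain
\[
 2m\,\pa_\tau\Theta_{m-1}+\sum_{m'=m}^{m_1}P_{m'm}^t\Theta_{m'}=0,\qquad0\leq m\leq m_1+1.
\]
The equation for $m=m_1+1$ says that $\Theta_{m_1}=e_{m_1}\neq0$ is independent of $\tau$. Integrating the equations for $m=m_1,\ldots,1$ gives, with values in a Sobolev space on $Y$,
\[
 \Theta_m=\tau^{m_1-m}\bigl(e_m+O(\tau^{-\eta/2})\bigr),\qquad e_{m-1}=-\frac{L(\kappa+m)^te_m}{2m(m_1-m+1)}.
\]
The equation for $m=0$ then gives $L(\kappa)^te_0=0$. But $L(\kappa+m)^t$ is injective on distributions for $m<m_0$. Hence $e_{m_1}=0$, a contradiction.
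\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTail}]
\pfstep{From $P$ to $P_0$.} Let $u=P^{-1}f$ be a $P$-wave. Let $\gamma$ be the supremum of those $b\leq\vt$ for which $u\in\cX^{a,b,b-\beta^-}$ for all $a<\vt$. Then $\gamma>-\infty$ by Theorem~\ref{ThmH} and Lemma~\ref{LemmaScri}(3). By \eqref{EqGain},
\begin{equation}\label{EqP0u}
 P_0u=f-\tilde Pu\in\cY^{a,b,b-\beta^-}\qquad\text{for all }a<\vt,\ b<\gamma+\eta.
\end{equation}
If $\gamma<\min(\gamma(u),\vt)$, then \eqref{EqP0u} and \eqref{EqRec} would contradict the definition of $\gamma$. Hence
\begin{equation}\label{EqGamma}
 \gamma=\min(\gamma(u),\vt).
\end{equation}
Now let $\gamma(u)<\vt$. Choose a regular triple with $\gamma<c+\beta^-<b<\gamma+\eta$. Apply Lemma~\ref{LemmaDense} to the operator $P_0$ and the forcing term \eqref{EqP0u}. It gives $f_0\in\CIc$ with $u-P_0^{-1}f_0\in\cX^{a,b,c}$. Thus $\gamma(u-P_0^{-1}f_0)\geq c+\beta^->\gamma(u)$.

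\pfstep{From $P_0$ to $P$.} Let $u_0$ be a $P_0$-wave with $\gamma=\gamma(u_0)<\vt$. A translation to the future changes $u_0$ by a function with decay rate at least $\gamma+1$. So we may assume that $u_0$ is supported in $\Omega$. By \eqref{EqRec} and \eqref{EqGain}, $Pu_0\in\cY^{a,b,b-\beta^-}$ for all $a<\vt$ and $b<\gamma+\eta$. With the same choice of weights as before, Lemma~\ref{LemmaDense} gives $f\in\CIc(\Omega)$ with $\gamma(u_0-P^{-1}f)>\gamma$. This proves part (1).

\pfstep{Asymptotic profiles.} By Proposition~\ref{PropStat}, a $P_0$-wave $P_0^{-1}f_0$ equals $\fo(f_0)u_\star$ up to a function with decay rate greater than $1+\beta^+$. By part (1), each $P$-wave therefore equals a unique multiple $\fa(f)u_\star$ up to such a function, and the value $\fa(f)=1$ occurs. The order of the difference at $\scri^+$ follows from \eqref{EqP0u} and Lemma~\ref{LemmaScri}(1) for $P_0$. If $K=\kappa$ and $\ell>0$, then Lemma~\ref{LemmaScri}(2) shows that we may even take $a'=\kappa$. The last assertion follows from Lemma~\ref{LemmaM0}.
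\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMap}]
Since $a'<\kappa_P\leq\vt$, we may decrease $a$ so that $a<\vt$. Suppose first that $(a,b,c)$ is regular. By Theorem~\ref{ThmTail}(1) and \eqref{EqGamma}, the closed subspace $\cG$ contains $\CIc(\Omega)$. Moreover, $P^{-1}$ maps $\cG$ into $\cA^{(a',b,c)}$. In case (C) with $\ell>0$, this uses Lemma~\ref{LemmaScri}(1); otherwise it is immediate. By the closed graph theorem, the desired estimates hold for $f\in\CIc(\Omega)$.

Now multiply both weights by $\tau^pr^q$. For small $(p,q)$ this preserves the hypotheses, and for almost all $(p,q)$ the new triple is regular. Lemma~\ref{LemmaDyadic} therefore gives the theorem for all $f$ and all stated weights.
\end{proof}

\subsection{Sharpness of decay rates}

Let $P$ be of type (C) with $\ell>0$, and let $I\times\R^n\subset\Omega$. For $V\in\cV$, the operator $P+V$ is admissible \cite[Example~3.32]{H} and has the same threshold $\vt=\kappa+\ell$. Fix $\phi\in\CIc(I^\circ)$ with $\int\phi=1$. We first show that a slowly decaying source can be replaced by a potential.

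\begin{lemma}[From sources to potentials]\label{LemmaPot}
Let $\eps>0$ be small. There are a closed set $Y_1\subset Y$ with nonempty interior and a wave $u_0\in P^{-1}\CIc(\Omega)$ with the following property. If $h\in\cA^{\vt+1+\eps}(X)$ is supported in $\Gamma=\{r\geq2,\ \omega\in Y_1\}$, then for small $z\in\C$ there is $V_z\in\cV$ such that
\[
 (P+V_z)\bigl(u_0+zP^{-1}(\phi h)\bigr)\in\CIc(\Omega),
\]
and $V_z\to0$ as $z\to0$. If $K=\kappa$, this holds with $\eps=0$ and $Y_1=Y$.
\end{lemma}

\begin{proof}
Use \eqref{EqQ}, and let $\eps\leq\nu/4$. Choose $\omega_0$ such that $K(\omega_0)$ has an eigenvalue with real part $\kappa$. Let $\Pi(\omega)$ be the Riesz projection of $K(\omega)$ for a small disc around it. On a small closed neighborhood $Y_1$ of $\omega_0$, the projection is smooth, $r^K\Pi=O(r^{\kappa+\eps})$, and $\Pi e\neq0$ for a fixed $e\in\C^N$. If $K=\kappa$, take $\Pi=\mathrm{Id}$ and $Y_1=Y$. Put $\Phi[u]=r^K\Pi u$ on $\Gamma$.

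We work in a bounded time interval. Let $g=O(r^{-\kappa-1-\nu/2})$ and $u=P^{-1}g$. Theorem~\ref{ThmH} gives $u=O(r^{-\kappa+\nu/2})$. Hence, for large $r$,
\[
 2\pa_r\pa_\tau\Phi[u]=r^K\Pi(g-Qu)=O(r^{-1-\nu/4}).
\]
It follows that $\Phi[u]=\Phi_\infty[u](\tau,\omega)+O(r^{-\nu/4})$, where $\Phi_\infty[u]$ depends continuously on $g$.

Let $\tilde\phi\in\CIc(I^\circ)$ equal $1$ on $\supp\phi$, and put $u^\flat=(1-\chi(r/8))\tilde\phi(\tau)r^{-K}e$. Then $\Phi_\infty[u^\flat]=\tilde\phi\,\Pi e$ and $Pu^\flat=O(r^{-\kappa-1-3\nu/4})$. By continuity, for large $R$ the wave $u_0=P^{-1}(\chi(r/R)Pu^\flat)$ has $\Phi_\infty[u_0]\neq0$ everywhere on $\supp\phi\times Y_1$.

Let $u=u_0+zP^{-1}(\phi h)$. There is $R_1$ such that $|\Phi[u]|$ has a positive lower bound on $\supp(\phi h)\cap\{r\geq R_1/4\}$, uniformly for small $z$. Define
\[
 V_zv=-z\,(1-\chi(r/R_1))\,\phi h\,\frac{\langle r^K\Pi v,\Phi[u]\rangle}{|\Phi[u]|^2},\qquad v\in\C^N.
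\]
Then $V_z=O(|z|r^{-1-\ell})$, and $(P+V_z)u=Pu_0+z\chi(r/R_1)\phi h$ has compact support.
\end{proof}

For $\psi\in\CIc(\R^n\setminus\{0\})$ and large $R$, put $g_R=R^{-1}\phi(\tau)\psi(x/R)$. In the next lemma, $t$ denotes the rescaled time $\tau/R$.

\begin{lemma}[Scaling limit]\label{LemmaScale}
\leavevmode
\begin{enumerate}
\item If $\psi\neq0$, there are $t>0$ and $y\neq0$ such that $(P^{-1}g_R)(Rt,Ry)$ does not tend to $0$ as $R\to\infty$.
\item If $\lambda^-$ is simple, there are $\psi$, numbers $t_0,C_0>0$, and a sequence $R\to\infty$ along which $R^{-\beta^-}|(P_0^{-1}g_R)(Rt_0,x)|\to C_0|u_-(x)|$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a regular pair $(b,c)$ with $b$ very negative and $c>b-\beta^--1$. Let $0<3\eps\leq\min(\ell,\eta)$. The family $R^{-b}g_R$ is bounded in $\cA^{(b+1,b+3,c+1)}$. Put $u_R=P_0^{-1}g_R$. By Proposition~\ref{PropStat}(2) and Lemma~\ref{LemmaScri}(1), $R^{-b}u_R$ is bounded in $\cA^{(b-\eps,b,c)}$.

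By homogeneity, $U_R(t,y)=u_R(Rt,Ry)$ and its b-derivatives are bounded by a constant times $\varrho^{(b-\eps,b,c)}(t,|y|)$ for $|y|\geq2/R$. Near $t=0$ and for $y\neq0$, this weight has the integrable size $t^{-\eps}$. So along a sequence $R\to\infty$, we have $U_R\to U$ smoothly in $\{t>0,\ y\neq0\}$, and in $L^1_{\rm loc}(\{y\neq0\})$. Writing $r=|y|$ and passing to the limit in \eqref{EqP0} gives
\[
 \bigl(L(-r\pa_r)+2r(r\pa_r+K)\pa_t\bigr)U=\delta_0(t)\,r^2\psi,\qquad U=0\text{ for }t<0.
\]
In particular, $U\not\equiv0$ in $t>0$ if $\psi\neq0$. Now $P^{-1}g_R=u_R-P^{-1}\tilde Pu_R$. By Theorem~\ref{ThmH}, $R^{-b}P^{-1}\tilde Pu_R$ is bounded in $\cA^{(b+2\eps,b+\eps,c+\eps)}$. After rescaling, the second term therefore tends to $0$. This proves part (1).

For part (2), Lemma~\ref{LemmaT} gives, after shrinking $\eps$,
\begin{equation}\label{EqCR}
 u_R=C_R(\tau)u_-+O\bigl(R^b\tau^{-b}(\tau/r)^{\beta^--\eps}\bigr),\qquad C_R=O(R^b\tau^{\beta^--b}),
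\end{equation}
in $r\leq\tau$. Along a subsequence, $R^{-\lambda^-}C_R(Rt)$ converges locally uniformly to a function $C(t)$. Then $U=C(t)r^{-\lambda^-}v^-+O(t^{-b}(t/r)^{\beta^--\eps})$ for $r\leq t$. The Laplace transform $\hat U=\int_0^\infty e^{-t}U\dd t$ lies in $\mathcal B$ and solves $\cN_1\hat U=r^2\psi$. Comparing its coefficient of $r^{-\lambda^-}v^-$ with \eqref{EqLambda}, we find
\[
 \int_0^\infty e^{-t}C(t)\dd t=\Lambda(e^{-r}r^2\psi).
\]
By Lemma~\ref{LemmaL}, this is nonzero for some $\psi$. Choose $t_0$ with $C_0=|C(t_0)|>0$, and evaluate \eqref{EqCR} at $\tau=Rt_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
\pfstep{Part (1).} By Theorem~\ref{ThmTail}(1), it suffices to show that $\{V\in\cV\colon\gamma(P+V)>\vt\}$ is meager. Let $\|\cdot\|_k$ be an increasing sequence of norms defining the Schwartz topology. For rational $b>\vt$ and $k\in\N$, put $\varrho=\varrho^{(\kappa-1,b,b-\beta^-)}$ and
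\[
 E_{b,k}=\bigl\{V\in\cV\colon|(P+V)^{-1}f|\leq k\|f\|_k\,\varrho\ \text{ for all }f\in\CIc(\Omega)\bigr\}.
\]
By Lemma~\ref{LemmaScri}(1) and the closed graph theorem, these sets cover the set in question. They are closed, since on compact sets forward solutions depend continuously on the coefficients.

We show that no $V\in E_{b,k}$ is an interior point. Replacing $P$ by $P+V$, we may assume that $V=0$. Apply Lemma~\ref{LemmaPot} with $\eps<b-\vt$. We claim that $P^{-1}(\phi h)\notin\varrho L^\infty$ for some $h\in\cA^{\vt+1+\eps}(X)$ supported in $\Gamma$. Otherwise, the closed graph theorem would give $|P^{-1}g_R|\lesssim R^{\vt+\eps}\varrho$ whenever $\supp\psi\subset\Gamma$. Then $|(P^{-1}g_R)(Rt,Ry)|\lesssim R^{\vt+\eps-b}\to0$, contrary to Lemma~\ref{LemmaScale}(1). For such an $h$, we have $u_0+zP^{-1}(\phi h)\notin\varrho L^\infty$ for all $z\neq0$, because $u_0\in\varrho L^\infty$. Thus $V_z\notin E_{b,k}$, while $V_z\to0$.

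\pfstep{Part (2): upper bound.} Let $u=P^{-1}f$ be a $P$-wave. By Theorem~\ref{ThmTail}(1) and Lemma~\ref{LemmaScri}(2), $u\in\cA^{(\kappa,b,b-\beta^-)}$ for all $b<\vt$. Hence
\begin{equation}\label{EqEndSource}
 P_0u=f-\tilde Pu\in\cA^{(\vt+1,\ \vt+2+\eta/2,\ \vt-\beta^-+\eta/2)}.
\end{equation}
So far we have only used $\vt\leq\gamma(P_0)$. Proposition~\ref{PropEnd}(1) now gives $u\in\cX_\vt$.

\pfstep{Part (2): lower bound.} Take $\psi$, $t_0$, and a sequence $R_k$ from Lemma~\ref{LemmaScale}(2). We may assume that $R_{k+1}/R_k\to\infty$. Put
\[
 h=\sum_kR_k^{-\vt-1}\psi(x/R_k)\in\cA^{\vt+1}(X),\qquad u_1=P_0^{-1}(\phi h)=\sum_kR_k^{-\vt}P_0^{-1}g_{R_k}.
\]
Proposition~\ref{PropEnd}(1) with $b=\vt\pm\eps$ gives, for fixed $x$,
\[
 R^{-\vt}|(P_0^{-1}g_R)(\tau,x)|\lesssim\tau^{\beta^--\vt}\min(R/\tau,\tau/R)^\eps.
\]
At $\tau=R_kt_0$, the terms other than the $k$-th thus add up to $o(R_k^{\beta^--\vt})$. Therefore $R_k^{\vt-\beta^-}|u_1(R_kt_0,x)|\to C_0|u_-(x)|$. Apply Lemma~\ref{LemmaPot} to $P_0$, with $\eps=0$. Since $\gamma(u_0)\geq\gamma(P_0)>\vt$, the $(P_0+V_z)$-wave $u_0+zu_1$ satisfies the lower bound for every small $z\neq0$.
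\end{proof}

\section{Examples}\label{SEx}

\subsection{Short range potentials}

\begin{proof}[Proof of Theorem~\ref{ThmEx}]
By \cite[Propositions~6.1 and 6.5]{H}, $P=P_0+\tilde V$ is admissible, with
\[
 K=\kappa=\tfrac{n-1}2,\qquad P^{(0)}=\Delta+V_0,\qquad L(\lambda)=-\lambda^2+(n-2)\lambda+\Delta_{\mathbb S^{n-1}}.
\]
The roots $\lambda^-=0$ and $\lambda^+=n-2$ are simple. If $n$ is even, then $P_0$ is nondegenerate by the proof of \cite[Proposition~6.4]{H}. In parts (1)--(3), we have $\vt=\kappa+\ell$.

\pfstep{Part (1).} By Theorem~\ref{ThmSharp}(2), we only need $\kappa+\ell<\gamma(P_0)$. For $\ell<\kappa$, this follows from $\gamma(P_0)\geq n-1$. For odd $n$, we show that $\gamma(P_0)\geq n-1+\delta$, as was indicated after \cite[Proposition~6.4]{H}.

Let $0<\delta'<\delta$, $b=n-1+\delta'$, and $c\in(n-1,b)$. For Schwartz $f$, we solve \eqref{EqHier} for $0\leq j\leq j_1:=n-2$ with
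\[
 w_j\in C_jr^{-(n-2-j)}+\cA^{b-1-j}(X),\qquad C_j\in\C,\qquad C_j=0\ \text{ if }n-2-j<\kappa.
\]
For $j=0$, this is the expansion of $(P^{(0)})^{-1}M_0f$. For $j\geq1$, the right hand side of \eqref{EqHier} equals $2j(\kappa-(n-1-j))C_{j-1}r^{-(n-j)}$ modulo $\cA^{b+1-j}(X)$. If $n-2-j\geq\kappa$, this term determines $C_j$, since $0<n-2-j<n-2$. Otherwise the term vanishes, because $\kappa$ is an integer. The remaining error is solved away by \eqref{EqZero}, as $0<b-1-j<n-2$.

All $w_j$ lie in $\cA^{\delta'}(X)$. So the moments of $f-P_0w$ of order $j\geq n-1$ lie in $\cA^{1+\delta'}(X)\subset\cA^{b+1-j}(X)$, and those of lower order vanish. Lemma~\ref{LemmaInt} gives $\gamma(P_0^{-1}f)\geq c$, and $c$ can be taken arbitrarily close to $n-1+\delta$.

\pfstep{Part (2).} Here $\vt=\gamma(P_0)=n-1$. The upper bound follows from \eqref{EqEndSource} and Proposition~\ref{PropEnd}(2), since $u_\star\in\cX_{n-1}$ by Lemma~\ref{LemmaScri}(2). For the lower bound, take $h=(1-\chi(r/8))r^{-n}$ and $g=\phi h$. The operator $P^{(0)}$ is its own transpose, so $w^*$ is a multiple of $u_-$. Hence $\sum_{T\leq\tau}\fo(g^T)$ is asymptotic to a nonzero multiple of $\log\tau$. Proposition~\ref{PropEnd}(2) and Lemma~\ref{LemmaPot} then give a wave with a term of size $u_\star\log\tau$.

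\pfstep{Parts (3) and (4).} In part (4), $P$ is of type (S). In both parts, $\vt=\kappa+\ell>n-1$. We apply Theorem~\ref{ThmTail}(2) with $a'=\kappa$, as allowed by its proof. By \cite[Theorem~1.2(4)]{H}, $u_\star$ is a nonzero multiple of $u_-(x)(\tau(\tau+2r))^{-\kappa}$, up to an error bounded by $t^{-\kappa}\tau^{-\kappa-\eps}$.
\end{proof}

\subsection{Stable degeneracy in one space dimension}

\begin{proof}[Proof of Theorem~\ref{ThmGen} for $n=1$]
Let $P_1=\pa_t^2-\pa_x^2+2\langle x\rangle^{-2}$. It has no growing modes and no zero energy resonance, since the potential is positive. It has no outgoing modes at real nonzero frequencies, since the Wronskian of a solution and its conjugate is constant. By \cite[Proposition~6.7]{H}, $P_1$ is spectrally admissible. Its roots are $-2$ and $1$ at each of the two points of $Y$.

Let $q>0$ be smooth, with $q(x)=1$ for $x\leq-1$ and $q(x)=x^{1/2}$ for $x\geq1$. Put $P_0=q^{-1}P_1q$. This is a stationary wave type operator. Its roots are $-2,1$ at the left end, and $-\frac32,\frac32$ at the right end. Conjugation preserves mode stability. It shifts the weights at the right end by $\frac12$, both for the zero energy operator and for the transition face operators. So $P_0$ is spectrally admissible with gap $(-\frac32,1)$.

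For every operator near $P_0$, we have $\beta^+-\beta^-\notin\N$, the function $v^+$ is supported at the left point of $Y$, and $v^-$ is supported at the right point. The operator $\cN_s$ acts separately on the two components of $(0,\infty)\times Y$. By \eqref{EqTf}, $U_s$ vanishes on the right component. Hence $\cR(s)=0$, and the operator is degenerate.
\end{proof}

\begin{thebibliography}{MTT12}

\bibitem[AAG18]{AAG} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic. Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes. \emph{Adv. Math.} 323 (2018), 529--621.

\bibitem[Aro57]{Ar} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem[Gaj23]{G} D.~Gajic. Late-time asymptotics for geometric wave equations with inverse-square potentials. \emph{J. Funct. Anal.} 285 (2023), 110058.

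\bibitem[Gau26]{Gau} O.~Gautam. Late-time tails for linear waves on radially symmetric stationary spacetimes of two space dimensions. arXiv:2605.03220.

\bibitem[GK22]{GK22} D.~Gajic and L.~Kehrberger. On the relation between asymptotic charges, the failure of peeling and late-time tails. \emph{Class. Quantum Grav.} 39 (2022).

\bibitem[GK25]{GK} D.~Gajic and L.~Kehrberger. Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals. arXiv:2511.23242.

\bibitem[GS71]{GS} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13 (1971), 603--625.

\bibitem[Hin22]{HPrice} P.~Hintz. A sharp version of Price's law for wave decay on asymptotically flat spacetimes. \emph{Comm. Math. Phys.} 389 (2022), 491--542.

\bibitem[Hin23]{H} P.~Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.

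\bibitem[Hin26]{H2} P.~Hintz. (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications. arXiv:2606.28008.

\bibitem[LO24]{LO} J.~Luk and S.-J. Oh. Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions. arXiv:2404.02220.

\bibitem[Loo23]{Looi} S.-Z. Looi. Pointwise decay for the wave equation on nonstationary spacetimes. \emph{J. Math. Anal. Appl.} 527 (2023).

\bibitem[Mel93]{Mel} R.~B. Melrose. \emph{The Atiyah--Patodi--Singer index theorem}. A K Peters, 1993.

\bibitem[Mel94]{Mel2} R.~B. Melrose. Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces. In \emph{Spectral and scattering theory (Sanda, 1992)}, Dekker, 1994, 85--130.

\bibitem[MTT12]{MTT} J.~Metcalfe, D.~Tataru, and M.~Tohaneanu. Price's law on nonstationary space-times. \emph{Adv. Math.} 230 (2012), 995--1028.

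\bibitem[Tat13]{T} D.~Tataru. Local decay of waves on asymptotically flat stationary space-times. \emph{Amer. J. Math.} 135 (2013), 361--401.

\bibitem[Uhl76]{U} K.~Uhlenbeck. Generic properties of eigenfunctions. \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem[VdM25]{VdM} M.~Van de Moortel. An extension of the $r^p$ method for wave equations with scale-critical potentials and first-order terms. arXiv:2505.13711.

\end{thebibliography}

\end{document}
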